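\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corl}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\ee}{\mathsf e}
\newcommand{\ub}{\bar u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Optimal estimates for evolving interfaces in certain nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
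\maketitle

\begin{abstract}
El Smaily and Jerrard showed that, in two space dimensions, a certain solution of a double-well wave equation stays within $O(\eps)$, in a scaled $H^1$ norm, of a shifted transition profile along a timelike minimal surface. We obtain the optimal rate $\eps^2$. It follows from a stability estimate in the energy space that is uniform in $\eps$ and holds in every dimension, for all finite energy data, and to every order in $\eps$. We also find the threshold at which linear stability in the scaled $H^1$ norm fails, and we justify the first curvature correction to the motion of the interface.
\end{abstract}

\section{Introduction}

This paper determines how closely solutions of
\begin{equation}\label{nlw}
u_{tt}-\Delta u+\eps^{-2}W'(u)=0,\qquad x\in\R^n,\quad n\ge2,\quad 0<\eps\ll1,
\end{equation}
follow a one-dimensional transition profile $q$ carried by a hypersurface of Minkowski space. In the model case $W(u)=\frac12(1-u^2)^2$ and $q=\tanh$.

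Throughout, $\Gamma$ is a smooth timelike hypersurface of zero mean curvature, properly embedded in $(-T_*,T^*)\times\R^n$, whose time slices $\Gamma_t$ are compact and connected. Their topology and initial velocity are arbitrary. The function $\sign_\cO$ equals $1$ in the region $\cO$ enclosed by $\Gamma$ and $-1$ outside, and $z$ is the signed Minkowskian distance to $\Gamma$, positive in $\cO$. We fix a compact interval $\cT\subset(-T_*,T^*)$ with $0$ in its interior. For a small $\rho>0$ let
\[
Q_\eps(z)=\chi(z)q(z/\eps)+(1-\chi(z))\sign z,
\]
where $\chi$ is a smooth cutoff, equal to $1$ for $|z|\le\rho/3$ and to $0$ for $|z|\ge2\rho/3$. The \emph{canonical solution} $u_\eps$ has the same Cauchy data at $t=0$ as $Q_\eps(z)$, extended by $\sign_\cO$. Jerrard \cite{J} and Galv\~ao-Sousa and Jerrard \cite{GJ} proved estimates of the form $\|u_\eps-\sign_\cO\|_{L^2}\le C\sqrt\eps$. With $D$ the space-time gradient and
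\[
\|g\|_{H^1_\eps(\Omega)}^2=\int_\Omega \eps|Dg|^2+\eps^{-1}g^2,
\]
El Smaily and Jerrard refined this as follows.

\begin{atheo}[\cite{EJ}]\label{thmA}
Let $n=2$, let $W$ be the model potential, and let $(y_0,y_1,z)$ be normal coordinates near $\Gamma$, with $y_0=t$ on $\Gamma$. Let $s_*(y_0,y_1)$ minimize the $L^2(-\rho,\rho)$ distance from $u_\eps(y_0,y_1,\cdot)$ to $Q_\eps(\cdot-s_*)$. Put $U_\eps=Q_\eps(z-s_*)$ near $\Gamma$ and $U_\eps=\sign_\cO$ elsewhere. Then
\[
\|u_\eps-U_\eps\|_{H^1_\eps(\cT\times\R^2)}\le C\eps,\qquad
\sup_{y_0}\int_{\mathbb S^1}s_*^2+|Ds_*|^2\,dy_1\le C\eps^2,
\]
where $y_0$ ranges over an interval slightly larger than $\cT$.
\end{atheo}

The proof uses $n=2$ in an essential way. The strongest later result that we know of is due to del Pino, Jerrard and Musso \cite{dPJM}. For even $W$, and $\Gamma$ initially at rest, they construct in every dimension solutions that agree with an asymptotic expansion to any prescribed order, in norms of any prescribed smoothness. Their data are built from that expansion, and may be perturbed by smooth functions of size $\eps^m$ with $m$ large. This covers neither the canonical solution nor perturbations that are small only in energy. They remark that Theorem \ref{thmA} seems to be the limit of the earlier energy method, both in precision and in dimension.

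We show that a suitable relative energy has neither limitation. The distance from \emph{any} solution to the family of shifted profiles is bounded by a constant times its initial value plus $\eps^2$. With corrected profiles, $\eps^2$ becomes $\eps^k$ for any $k$. The data need not be small perturbations, nor smoother than the energy requires. In particular Theorem \ref{thmA} holds with $\eps$ replaced by $\eps^2$, and this is optimal.

\subsection{Coordinates, the potential, and solutions}\label{setting}

We write $\ip{\cdot}{\cdot}$ for the Minkowski product, of signature $(-,+,\dots,+)$, $\nabla$ for the associated gradient, and $\Box=-\partial_t^2+\Delta$. Norms $|\cdot|$ are Euclidean. Let $\nu$ be the inner unit normal of $\Gamma$ and $A=d\nu$ its shape operator, so that $\tr A=0$. The \emph{normal coordinates} of $\xi+z\nu(\xi)$ are $(\xi,z)\in\Gamma\times\R$. In these coordinates the volume element is $\det(1+zA)\,d\mathrm{vol}_\Gamma\,dz$, and
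\begin{equation}\label{b}
\ip{Dz}{Dz}=1,\qquad b:=\Box z=\tr\big(A(1+zA)^{-1}\big)=-z\tr A^2+z^2\tr A^3+O(z^3).
\end{equation}
The Jacobi operator is $L_\Gamma=\Box_\Gamma+\tr A^2$.

Normal lines do not lie in time slices, so we mostly use other coordinates. Let $M=\Gamma_0$, and identify $\Gamma\cap\{t\in\cT\}$ with $Y=\cT\times M$, with points $y=(t,y')$. Extend $y$ to be constant along the flow of $\nabla_xz/|\nabla_xz|^2$. For small $\rho$, the pair $(y,z)$ is a smooth coordinate system up to the boundary of
\[
\cN=Y\times\hat I,\qquad \hat I=(-2\rho,2\rho).
\]
We put $I=(-\rho,\rho)$ and $\cM=(\cT\times\R^n)\setminus(Y\times I)$. The index $a$ refers to the $y$ variables.

We assume that $W$ is smooth, positive except for zeros at $\pm1$, and that
\begin{equation}\label{W}
W''(\pm1)>0,\qquad 2W(v)\le vW'(v)\le CW(v)\quad\text{for large }|v|.
\end{equation}
It need not be even. Write $W=\frac12F^2$ with $F$ smooth, positive on $(-1,1)$ and negative outside $[-1,1]$. The profile is the increasing solution of $q'=F(q)$, translated so that $\int\zeta q'(\zeta)^2d\zeta=0$. At each end of $\R$, $q'$ is comparable to a decaying exponential. We set
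\[
c_0=\int q'^2,\qquad \gamma=\frac1{c_0}\int\zeta^2q'^2,\qquad e_\eps(u)=\frac\eps2|Du|^2+\frac1\eps W(u).
\]

Data have \emph{finite energy} if $u(0)+1\in L^2$ and $e_\eps(u)(0)\in L^1$. Since \eqref{nlw} may be supercritical, we define solutions by truncation, as in \cite{Segal,SS}. For large $j$, let $W_j\in C^1$ equal $W$ on $[-j,j]$, with $W_j'(v)/v$ constant on each remaining half-line. Then \eqref{W} holds uniformly in $j$, $W_j\le CW$, and $W_j'$ is Lipschitz. The equation with $W_j$ therefore has a unique global finite energy solution $u_j$ with the given data. By conservation of energy a subsequence converges in $L^2_{loc}$, and a \emph{solution} means any such limit. It satisfies \eqref{nlw} in distributions, because $|vW_j'|\le C(1+W_j)$ makes $W_j'(u_j)$ locally equi-integrable. Every bounded finite energy solution is of this kind. So is the usual solution whenever it is unique, as for the model potential with $n\le3$.

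A \emph{regular solution} solves the equation with some $W_j$, and has $u+1$ compactly supported and in $C^i(\cT;H^{2-i})$ for $i=0,1,2$. By smoothing the data, every solution is an $L^2_{loc}$ limit of regular ones for which $u+1$, $Du$ and $F_j(u)$ converge in $L^2$ at $t=0$. For regular solutions we drop the index $j$. No constant below depends on it: for them we use only the values of $F$ on $[-2,2]$, and the bound $-F(v)\ge c|v|$ elsewhere.

\subsection{Main theorem, and construction of $U^s$}

A \emph{shift} is a Lipschitz function $s:Y\to[-\rho/4,\rho/4]$. Define
\[
U^s=Q_\eps(z-s(y))\ \text{ in }\cN,\qquad U^s=\sign_\cO\ \text{ elsewhere}.
\]
We use the following distances, the first of which is the natural one on the energy space:
\begin{align*}
d_\eps(u,U)(t)^2&=\int_{\{t\}\times\R^n}\eps|D(u-U)|^2+\frac1\eps\big(F(u)-F(U)\big)^2dx,\\
\cD[u,s](t)^2&=d_\eps(u,U^s)(t)^2+\int_{\{t\}\times M}s^2+|Ds|^2\,dy'.
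\end{align*}
For the model potential $F(u)-F(U)=U^2-u^2$. For each integer $k\ge2$, Lemma \ref{phase} below provides a function $\Phi_k(y,z)=z+O(\eps^2)$ that does not depend on $u$. Replacing $q(z/\eps)$ by $q(\Phi_k(y,z)/\eps)$ in the definition of $Q_\eps$ gives corrected versions $U_k^s$ and $\cD_k$.

\begin{thm}\label{main}
Let $n\ge2$. There are $C,\eps_0>0$ with the following property. Let $\eps\le\eps_0$, let $u$ be any solution of \eqref{nlw} with finite energy data, let $s^0$ be a smooth shift with $|s^0|\le\rho/6$, and put
\[
\delta=\cD[u,s^0](0)+\eps^2 .
\]
Then there is a shift $s$, with Lipschitz constant at most $C$, such that for a.e.\ $t\in\cT$
\begin{align}
\cD[u,s](t)&\le C\delta,\label{est1}\\
\|u-U^s\|_{H^1_\eps(\{t\}\times\R^n)}&\le C\big(\delta+\eps^{-1/2}\delta^{\frac n{n-1}}\big).\label{est2}
\end{align}
For every $k\ge2$ the same holds for $U^s_k$ and $\cD_k$, with $\delta=\cD_k[u,s^0](0)+\eps^k$ and with $C,\eps_0$ depending on $k$.
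\end{thm}

The right side of \eqref{est2} is $O(\delta)$ when $\delta^2\lesssim\eps^{n-1}$. Thus for $n=2,3$ an $H^1_\eps$ bound of order $\eps$ holds, uniformly in time, for all data with $\delta\lesssim\eps$. For the canonical solution $\delta=\eps^2$. (A different cutoff in its data changes $\delta$ by an exponentially small amount.)

\begin{corl}\label{cor}
For the canonical solution there is a shift $s$ such that, for a.e.\ $t\in\cT$, $\cD[u_\eps,s](t)\le C\eps^2$ in every dimension, and
\[
\|u_\eps-U^s\|_{H^1_\eps(\{t\}\times\R^n)}\le
\begin{cases}C\eps^2,&2\le n\le5,\\ C\eps^{\frac32+\frac2{n-1}},&n\ge6.\end{cases}
\]
In the setting of Theorem \ref{thmA}, with the same $U_\eps$ and $s_*$,
\begin{equation}\label{EJsharp}
\|u_\eps-U_\eps\|_{H^1_\eps(\cT\times\R^2)}\le C\eps^2,\qquad
\sup_{y_0}\int_{\mathbb S^1}s_*^2+|Ds_*|^2\,dy_1\le C\eps^4 .
\end{equation}
\end{corl}

The shift satisfies a linear wave equation, up to errors quadratic in $(\eps,\delta)$.

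\begin{thm}\label{motion}
Let $u$ and $\delta=\cD[u,s^0](0)+\eps^2$ be as in Theorem \ref{main}, and let $s$ be any shift satisfying \eqref{est1}. For every smooth $f$ with compact support in the interior of $Y$,
\[
\Big|\int_\Gamma s\,L_\Gamma f-\gamma\eps^2\int_\Gamma f\tr A^3\Big|\le C_f(\delta^2+\eps\delta).
\]
\end{thm}

For the model potential $\gamma=(\pi^2-6)/12$, and $L_\Gamma s=\gamma\eps^2\tr A^3$ is the linearization of the corrected law of motion obtained formally in \cite[(7.2)]{CG}. Theorem \ref{motion} justifies it for all data with $\delta=o(\eps)$.

Our last theorem shows that the terms in \eqref{est1} and \eqref{est2} are needed.

\begin{thm}\label{sharp}
There are $c,C>0$ such that the following hold for small $\eps$.
\begin{enumerate}
\item[(a)] Suppose $\tr A^2\not\equiv0$ on $Y$. If a solution $u$ and a shift $s$ satisfy $\int_\cT\cD[u,s]^2dt\le c\eps^2$, then
\[
\int_\cT d_\eps(u,U^s)^2dt\ge c\eps^4\qquad\text{and}\qquad\|u-U^s\|_{H^1_\eps(\cT\times\R^n)}\ge c\eps^2 .
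\]
Likewise, the first norm in \eqref{EJsharp} is at least $c\eps^2$.
\item[(b)] If $\tr A^3\not\equiv0$ on $Y$ and $\delta\le c\eps$, every shift satisfying \eqref{est1} has $\|s\|_{L^2(Y)}\ge c\eps^2$.
\item[(c)] If $\eps^{n-1}\le\delta^2\le1$, there is a solution with $\cD[u,0](0)\le C\delta$ such that, for all shifts $s$,
\[
\|u-U^s\|_{H^1_\eps(\{t\}\times\R^n)}\ge c\,\eps^{-1/2}\delta^{\frac n{n-1}}\qquad\text{for }|t|\le c\delta^{\frac2{n-1}}.
\]
\item[(d)] Let $\delta=\delta_\eps\le1$ satisfy $\eps^{n-1}/\delta^2\to0$, and let $K>0$. For $\eps$ small, depending on $K$, there is a solution with $\cD[u,0](0)+\|u-U^0\|_{H^1_\eps(\{0\}\times\R^n)}\le C\delta$ such that $\|u-U^s\|_{H^1_\eps(\{t\}\times\R^n)}\ge K\delta$ for all shifts $s$ and all $t$ in some subinterval of $\cT$.
\end{enumerate}
\end{thm}

The hypothesis of (a) holds whenever $\Gamma$ is initially at rest, since $A$ is then diagonalizable and not identically zero along $\Gamma_0$. That of (b) holds for round spheres when $n\ge3$. By (c), for general data with $\delta\simeq\eps$ an $H^1_\eps$ bound of order $\eps$ is false at fixed times when $n\ge4$, and false in space-time when $n\ge6$.

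Two points about the canonical solution remain open. We do not know whether its $H^1_\eps$ error, as opposed to its error in $d_\eps$, is $O(\eps^2)$ when $n\ge6$. And for $n=2$, where $\tr A^3\equiv0$, the shift alone may be smaller than $\eps^2$.

\subsection{Prior results and ideas used in the proof}

The translates in $z$ of an approximate solution form a field of approximate extremals in the sense of Weierstrass; see \cite{GH}. We subtract the slope of this field from $Du$ and form the energy-momentum tensor of the remainder. Its divergence has just one singular term, and that term is almost normal to $\Gamma$. A tangential multiplier therefore gives an estimate that is linear in the relative energy. The equation is never linearized, which is why no smallness is needed.

The use of a frame moving with $\Gamma$, together with a bulk term that confines the interface, comes from \cite{J}. A related relative entropy, of first order in $\eps$, is used for the parabolic equation in \cite{FLS}. Lemma \ref{phase} is a variant of the expansion in \cite{dPJM}, and the ODE argument in Proposition \ref{coer} follows the idea of \cite[Section 3]{EJ}. The distance $d_\eps$ is modelled on that of \cite{Gerard}. The shift is built by Lipschitz truncation \cite{AF}; a Lipschitz comparison height for a diffuse interface also appears in \cite{CH}. Results of \cite{EJ} are used only to prove \eqref{EJsharp}, and are stated at that point.

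From now on $\eps$ is small. The notation $\lesssim$, $\simeq$ hides constants independent of $\eps$, $u$ and $s$, and $O(\eps^\infty)$ means $O(\eps^N)$ for every $N$.

\section{A canonical decomposition of the gradient}

We first construct the corrected profile.

\begin{lem}\label{phase}
For each $k\ge2$ there are smooth functions $\Phi=\Phi_k$ on $Y\times\R$ and $h_\eps$ on $Y$, with $\|h_\eps\|_{C^1}\lesssim\eps^2$, such that $\Phi$ and $\ub=q(\Phi/\eps)$ satisfy
\begin{gather}
\Phi=z\ \text{ for }|z|\ge\eps|\log\eps|^2,\qquad|\partial_y^\alpha(\eps\partial_z)^i(\Phi-z)|\lesssim\eps^2\quad(|\alpha|+i\le2),\label{P1}\\
|\Box\ub-\eps^{-2}W'(\ub)|\lesssim\eps^k\quad\text{in }\cN,\label{P2}\\
\big|\partial_y^\alpha(\eps\partial_z)^i\big(\ub-q((z-h_\eps)/\eps)\big)\big|\lesssim\eps^2e^{-c|z|/\eps}\quad(|\alpha|+i\le1).\label{P3}
\end{gather}
\end{lem}

\begin{proof}
We work in normal coordinates over a slightly longer time interval. There $\Box=\partial_z^2+b\,\partial_z+\Box_z$, where $\Box_z$ is the wave operator of a level set of $z$. With $\kappa=q''/q'=F'(q)$,
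\[
\Box\ub-\eps^{-2}W'(\ub)=\eps^{-1}q'(\Phi/\eps)S,\qquad S=\Box\Phi+\eps^{-1}\kappa(\Phi/\eps)\big(\ip{D\Phi}{D\Phi}-1\big).
\]
Try $\Phi=\eps\zeta+\eps^3\varphi(\xi,\zeta)$ with $\zeta=z/\eps-\eps h(\xi)$. Then $\partial_z\Phi=1+\eps^2\varphi_\zeta$, and \eqref{b} gives
\[
\eps^{-1}S=\mathcal L\varphi-\zeta\tr A^2-\eps\big(L_\Gamma h-\zeta^2\tr A^3\big)+\eps^2\mathcal R,\qquad \mathcal L=\partial_\zeta^2+2\kappa\partial_\zeta .
\]
Here $\mathcal R$ is a smooth function of $\eps,\xi,\zeta$ and the $2$-jets of $h,\varphi$. Its Taylor coefficients in $\eps$ are polynomials in $\zeta$, in these jets and in the derivatives of $\kappa$, with coefficients smooth in $\xi$.

Let $\mathcal P$ be the class of smooth functions of $(\xi,\zeta)$ all of whose derivatives grow at most polynomially in $\zeta$. If $f\in\mathcal P$ and $\int fq'^2d\zeta=0$, then
\[
\varphi=\int_0^\zeta q'(r)^{-2}\Big(\int_{-\infty}^rfq'^2\Big)dr
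\]
belongs to $\mathcal P$ and solves $\mathcal L\varphi=f$. Insert $h=\sum_{i<k}\eps^ih_i$ and $\varphi=\sum_{i\le k}\eps^i\varphi_i$. At order zero we need $\mathcal L\varphi_0=\zeta\tr A^2$, which is solvable by the normalization of $q$. At order $1\le i\le k$ we need
\[
\mathcal L\varphi_i=L_\Gamma h_{i-1}+f_i,
\]
where $f_i\in\mathcal P$ involves only $h_l,\varphi_l$ with $l\le i-2$. We solve the linear wave equation $L_\Gamma h_{i-1}=-c_0^{-1}\int f_iq'^2d\zeta$ with zero data on $\Gamma_0$, and then solve for $\varphi_i$. By Taylor's formula, $|S|\lesssim\eps^{k+2}(1+|\zeta|)^N\lesssim\eps^{k+1}$ for $|z|\le\eps|\log\eps|^2$.

Finally, multiply $\Phi-z=-\eps^2h+\eps^3\varphi$ by $\chi\big(\rho z/(\eps|\log\eps|^2)\big)$. This gives \eqref{P1} in either coordinate system. Where the cutoff is not $1$, $S$ is bounded and $q'(\Phi/\eps)=O(\eps^\infty)e^{-c|z|/\eps}$. So \eqref{P2} holds in $\cN$, and \eqref{P3} holds in that region with $h_\eps=\eps^2h$. Where the cutoff is $1$, we have $\xi=y+O(z)$. Hence $\Phi-z+h_\eps(y)$ and its $\partial_y$ and $\eps\partial_z$ derivatives are $O(\eps^3(1+|z|/\eps)^N)$, which gives \eqref{P3} there too.
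\end{proof}

In the rest of this section and in the next, $\Phi$ is either $\Phi_k$ or $z$, and only \eqref{P1} is used. We write $U^s$ for the corresponding comparison function, and set $k=2$ if $\Phi=z$. Put
\[
\ub^\sigma(y,z)=\ub(y,z-\sigma),\qquad m=\eps\ub_z^2 .
\]
Since $\kappa$ is bounded, \eqref{P1} implies
\begin{equation}\label{ubar}
\eps\ub_z\simeq q'(z/\eps),\qquad \eps|\ub_{zz}|\lesssim\ub_z,\qquad|\partial_y\ub|+|\partial_y^2\ub|+\eps|\partial_y\ub_z|\lesssim\eps^2\ub_z .
\end{equation}
In particular $|\partial_ym|\lesssim m$ and $\int_\R m\,dz\simeq1$. For fixed $\lambda>0$ and $i\geq 0$, the function $|z|^im$ is $O(\eps^\infty)$ in $L^1\cap L^\infty(\{|z|\ge\lambda\})$.

For $|v|<1$ define $w=w(y,v)$ by $\ub(y,w)=v$, and set
\[
p(y,v)=\ub_z(y,w),\qquad P(y,v)=p\,dz+\partial_a\ub(y,w)\,dy^a .
\]
For $\pm v\ge1$ set $w=\pm\infty$, $p=0$ and $P=0$; products of $p$ with powers of $w$ are then zero. By construction,
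\begin{equation}\label{leaf}
D\ub^\sigma=P(y,\ub^\sigma)\qquad\text{for every constant }\sigma .
\end{equation}
On $[-1,1]$ the function $\eps p=F(v)\Phi_z(y,w)$ equals $F+O(\eps)$ in $C^1$, and $P=\eps^{-1}F(v)\,dz$ near the endpoints. So $P$ is Lipschitz, and by \eqref{ubar}
\begin{equation}\label{Pbounds}
|\partial_vP|\lesssim\eps^{-1},\qquad|P_a|\lesssim\eps^2p,\qquad|\partial_vP_a|\lesssim\eps .
\end{equation}
We decompose the gradient of a function $u$ on $\cN$ as
\[
Du=P(y,u)+Z .
\]
If $s$ is a shift and $\tilde g=u-\ub^{s(y)}$, then by \eqref{leaf}
\begin{equation}\label{Dg}
D\tilde g=Z+\big(P(y,u)-P(y,u-\tilde g)\big)+\ub_z(y,z-s)\,Ds .
\end{equation}

The field $Z$ does not detect the position of the interface. For that we use
\[
\mu=\eps p^2(w-z)^2,\qquad B_i=\int_z^{w}(r-z)^i\,m(y,r)\,dr\quad(i=0,1,2).
\]
The $B_i$ are bounded $C^1$ functions of $(y,z,v)$, with $\partial_vB_i=\eps p(w-z)^i$ and $B_1\ge0$. Let also $V=\eps^{-1}W(v)\mathbf 1_{|v|\ge1}$. Unless stated otherwise, these functions are evaluated at $v=u$. The relative energy density and its integral over a fibre are
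\[
\ee=\eps|Z|^2+V+\mu+B_1,\qquad\theta(y)=\int_I\ee\,dz+\eps^{2k}.
\]

\begin{lem}\label{ident}
For $u\in H^1(\cN)$ and fixed $\lambda>0$, the following hold a.e.\ in $\cN$:
\begin{align}
\eps|Z|^2+V+\mu&\lesssim e_\eps(u)+O(\eps^\infty),\label{cmp1}\\
e_\eps(u)&\le C_\lambda(\eps|Z|^2+V+\mu)+O(\eps^\infty)\qquad\text{if }|z|\ge\lambda,\label{cmp2}\\
\partial_a[B_i]&=\eps p(w-z)^iZ_a+O(|B_i|),\label{Ba}\\
\mu&\le2\partial_z[B_2]+4B_1+C\eps|Z|^2+O(\eps^\infty),\label{Bz}
\end{align}
and $|B_2|\lesssim B_1+O(\eps^\infty)$. Brackets indicate derivatives of $B_i(y,z,u(y,z))$.
\end{lem}

\begin{proof}
We have $|P|\simeq p$ and $\eps^{-1}W(u)\simeq\eps p^2+V$. If $|w|\le\rho$ then $\mu\lesssim\eps p^2$, and otherwise $\mu=O(\eps^\infty)$. This gives \eqref{cmp1}. If $|z|\ge\lambda$, then either $|w|\le\lambda/2$ and $\eps p^2\le4\lambda^{-2}\mu$, or $\eps p^2=O(\eps^\infty)$. This gives \eqref{cmp2}.

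Where $|u|<1$, differentiating $\ub(y,w)=u$ gives $D[w]=dz+Z/p$. Together with $|\partial_ym|\lesssim m$, this yields \eqref{Ba} and
\[
\partial_z[B_2]=\mu+\eps p(w-z)^2Z_z-2B_1 .
\]
Both formulas remain true where $|u|\ge1$. The middle term is bounded in modulus by $\frac12\mu+C\eps|Z|^2$ if $|w|\le\rho$, and by $C\eps|Z|^2+O(\eps^\infty)$ otherwise. This proves \eqref{Bz}. For the last claim, split the integral defining $B_2$ at $|r|=\rho$.
\end{proof}

Since $\partial_vB_0=\eps p$ is Lipschitz in $v$, uniformly in $\eps$, we also have for every $\sigma$
\begin{equation}\label{B0}
B_0=-\int_{z-\sigma}^zm\,dr+O\Big(q'\Big(\frac{z-\sigma}\eps\Big)|u-\ub^\sigma|+|u-\ub^\sigma|^2\Big).
\end{equation}

\section{Coercivity of $\theta$}

This section compares the relative energy with the distance to shifted profiles. The equation plays no role. Formula \eqref{B0} suggests the following height function, which makes sense whatever $u$ looks like on the fibre:
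\[
\hat s(y)=-\Big(\int_\R m\,dr\Big)^{-1}\int_IB_0\,dz .
\]

\begin{prop}\label{coer}
There is $c_1>0$ such that, for $u\in H^1(\cN)$ and a.e.\ $y$:
\begin{enumerate}
\item[(i)] if $\theta(y)\le c_1$, then $|\hat s|\le\rho/8$, $|u|\le2$ on $\{y\}\times I$, and
$\ \hat s^2+\eps^{-1}\int_I(u-\ub^{\hat s})^2dz\lesssim\theta$;
\item[(ii)] in all cases, $\int_Ie_\eps(u)\,dz\lesssim1+\theta$ and $|D\hat s|\lesssim\sqrt\theta+\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $w>0$ for all $|z|\le\rho/8$, then $B_1\ge\int_{-\eps}^0(r-z)m\,dr\gtrsim1$ for $z\in[-\rho/8,-\rho/16]$. This is impossible for small $c_1$, and $w<0$ is excluded in the same way. Hence $w=0$ at some point $\sigma$ with $|\sigma|\le\rho/8$. Put $g=u-\ub^\sigma$, and let $\hat F$ equal $\eps p$ on $[-1,1]$ and $F$ elsewhere. In the variable $\zeta=(z-\sigma)/\eps$,
\[
g'=\hat F(\ub^\sigma+g)-\hat F(\ub^\sigma)+f,\qquad g(0)=0,\qquad f=\eps Z_z-F(u)\mathbf 1_{|u|\ge1},
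\]
and $\int f^2d\zeta\lesssim\theta$. Now $\hat F'=F'+O(\eps)$ and $F'(1)<0$. So there are fixed $\beta,K,c>0$ such that $|g|'\le(C\mathbf 1_{[0,K]}-c)|g|+|f|$ for $\zeta\ge0$, as long as $|g|\le\beta$. Thus
\[
|g(\zeta)|\lesssim\int_0^\zeta e^{-c(\zeta-r)}|f(r)|\,dr\lesssim\sqrt\theta ,
\]
and for small $c_1$ the level $\beta$ is never reached. The same argument applies for $\zeta\le0$. By Young's inequality, $\eps^{-1}\int_Ig^2dz\lesssim\theta$.

For $|z-\sigma|\le\eps$ the values of $u$ lie in a fixed compact subset of $(-1,1)$. There $\eps p\simeq1$ and $\partial_vw=1/p$, so $z-w=\sigma+O(\eps\sqrt\theta)$. Integrating $\mu$ over this interval gives $\sigma^2\lesssim\theta$. Then \eqref{B0} yields
\begin{equation}\label{shat}
|\hat s-\sigma|\lesssim\eps\sqrt\theta,\qquad\int_I|B_0|\,dz\lesssim\sqrt\theta ;
\end{equation}
the tails of $m$ are absorbed because $\theta\ge\eps^{2k}$. Since $\eps^{-1}\int(\ub^{\hat s}-\ub^\sigma)^2dz\lesssim\eps^{-2}|\hat s-\sigma|^2$, part (i) follows after decreasing $c_1$.

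(ii) We have $\eps u_z^2+\eps p^2=\eps Z_z^2+2\eps p(y,u)u_z$, and the last term is the $z$-derivative of a bounded function. Hence $\int_I\eps p^2dz\lesssim1+\theta$, which gives the first bound. The second inequality in \eqref{shat} also holds when $\theta>c_1$, because $B_0$ is bounded. By \eqref{Ba},
\[
|D\hat s|\lesssim\int_I\eps p|Z|+|B_0|\,dz\lesssim\sqrt{(1+\theta)\theta}.\qedhere
\]
\end{proof}

For the converse, let $s$ be a shift and put
\[
g=u-U^s,\qquad\ell(y)=\int_{\hat I}\eps|Dg|^2+\eps^{-1}\big(F(u)-F(U^s)\big)^2dz .
\]

\begin{prop}\label{conv}
There is $c_2>0$ such that the following hold at any time $t$ at which $(u,u_t)$ has finite energy and $Ds$ is defined a.e.\ on $M$, the first two for a.e.\ $y'$:
\begin{enumerate}
\item[(i)] if $\ell(y)\le c_2$, then $\sup_{\hat I}g^2+\eps^{-1}\int_{\hat I}g^2dz\lesssim\ell$;
\item[(ii)] $\int_{\hat I}\ee\,dz\lesssim\ell+s^2+|Ds|^2+O(\eps^\infty)$;
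\item[(iii)] $\eps^{-1}\int_{\R^n}g^2dx\lesssim d^2+\eps^{-1}d^{\frac{2n}{n-1}}$, where $d=d_\eps(u,U^s)(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\zeta=(z-s)/\eps$. Fix $\beta\in(0,\frac14)$ such that $F'$ does not vanish within distance $3\beta$ of $\pm1$. Fix $\beta'>0$ such that $|F(v)|\le2\beta'$ implies $\dist(v,\{\pm1\})\le\beta/2$. Fix $K$ such that $|F(U^s)|\le\beta'$ and $|U^s-\sign\zeta|\le\beta/2$ for $|\zeta|\ge K$. Then
\begin{equation}\label{wells}
|g|\lesssim|F(u)-F(U^s)|\qquad\text{outside }\{|\zeta|<K\},\text{ wherever }|g|\le2\beta .
\end{equation}

(i) Choose $\zeta_\pm$ with $\pm\zeta_\pm\in[K,K+1]$ at which $|F(u)-F(U^s)|\le\sqrt\ell\le\beta'$. Then $g(\zeta_+)$ is within $\beta$ of $\{0,-2\}$, and $g(\zeta_-)$ is within $\beta$ of $\{0,2\}$. The oscillation of $g$ on $[\zeta_-,\zeta_+]$ is $O(\sqrt\ell)$, so $|g(\zeta_\pm)|\le\beta$ if $c_2$ is small. By \eqref{wells}, $|g|\lesssim\sqrt\ell$ on $[\zeta_-,\zeta_+]$. On any adjacent interval on which $|g|\le2\beta$, \eqref{wells} gives $\int g^2+|(g^2)'|\,d\zeta\lesssim\ell$. Hence $|g|$ never reaches $2\beta$, and (i) follows.

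(ii) If $\ell>c_2$, then \eqref{cmp1} gives $\int\ee\,dz\lesssim1+\int e_\eps(u)\,dz\lesssim1+\ell+|Ds|^2$, which suffices. Suppose $\ell\le c_2$, and let $\tilde g=u-\ub^s$. Then $\tilde g-g=O(\eps^\infty)$ and $D(\tilde g-g)=O(\eps^\infty)(1+|Ds|)$. The bound for $\eps|Z|^2$ follows from (i), \eqref{Pbounds} and \eqref{Dg}. Also $V\lesssim\tilde g^2/\eps$, since $|u|\le2$.

The function $v\mapsto\sqrt\eps\,p\,(w-z)$ has derivative $\sqrt\eps\,(1+(w-z)\partial_vp)=O(\eps^{-1/2})$ on the interval where $|w|\le\rho$, and is $O(\eps^\infty)$ off that interval. So for all $v$ between $\ub^s$ and $u$,
\[
\mu(y,z,v)\lesssim\mu_*:=s^2m(y,z-s)+\tilde g^2/\eps+O(\eps^\infty).
\]
Since $|\partial_vB_1|=\sqrt{\eps\mu}$, we get $B_1(y,z,u)\le B_1(y,z,\ub^s)+C\mu_*$. Finally $\int_\R B_1(y,z,\ub^s)\,dz=\frac12s^2\int m\,dr$. This proves (ii).

(iii) We first claim that $\eps^{-1}\int_{\{|g|\le2\beta\}}g^2\lesssim d^2$. Outside $\{|\zeta|<K\}$ this is \eqref{wells}. Inside, use (i) on fibres with $\ell\le c_2$; any other fibre contributes at most $C\lesssim\ell$. Next, where $|g|\ge3$ we have $|g|\lesssim-F(u)\le|F(u)-F(U^s)|$. It remains to bound the measure of $\{|g|\ge2\beta\}$. The function $H=\min((|g|-\beta)_+,\beta)$ is integrable, and by the claim
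\[
\int|\nabla_xH|\le\eps\int|\nabla_xg|^2+\eps^{-1}\big|\{\beta\le|g|\le2\beta\}\big|\lesssim d^2 .
\]
The Sobolev inequality in $W^{1,1}(\R^n)$ gives $|\{|g|\ge2\beta\}|\lesssim d^{2n/(n-1)}$.
\end{proof}

\section{The energy estimate}

In this section $\Phi=\Phi_k$, $u$ is a regular solution, and $\delta=\cD_k[u,s^0](0)+\eps^k$. In Cartesian coordinates, with indices raised by the Minkowski metric, define on $\cN$
\[
T^\alpha_\beta=\eps Z^\alpha Z_\beta-\mathrm{Id}^\alpha_\beta\Big(\frac\eps2\ip ZZ+V\Big).
\]
Let $T[u]$ be the usual energy-momentum tensor, given by the same formula with $Du$ and $W(u)/\eps$ in place of $Z$ and $V$. It is divergence free. Both tensors are in $W^{1,1}$.

\begin{lem}\label{key}
Almost everywhere in $\cN$,
\begin{equation}\label{divT}
\partial_\alpha T^\alpha_\beta=-\eps\big(RZ_\beta+\ip ZZ\,\partial_vP_\beta\big)\mathbf 1_{|u|<1},\qquad\text{where }\ \eps R^2\lesssim\mu+\eps^{2k}.
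\end{equation}
\end{lem}

\begin{proof}
On $\{|u|\ge1\}$ we have $T=T[u]$, so the divergence vanishes a.e.\ there. Consider a point where $|u|<1$, and let $\sigma$ be the value of $z-w$ at that point, now held constant. Then $\ub^\sigma=u$ at the point. Differentiate $Z=Du-P(y,u)$ and \eqref{leaf}, and subtract. At the point,
\[
\partial_\alpha Z_\beta=\partial_\alpha\partial_\beta(u-\ub^\sigma)-Z_\alpha\,\partial_vP_\beta .
\]
Put $R=\Box\ub^\sigma-\eps^{-2}W'(\ub^\sigma)$. Taking the trace and the antisymmetric part, and using the equation for $u$, we find
\[
\partial_\alpha Z^\alpha=-R-\ip Z{\partial_vP},\qquad
\partial_\alpha Z_\beta-\partial_\beta Z_\alpha=Z_\beta\,\partial_vP_\alpha-Z_\alpha\,\partial_vP_\beta .
\]
Substitute these into $\partial_\alpha T^\alpha_\beta=\eps(\partial_\alpha Z^\alpha)Z_\beta+\eps Z^\alpha(\partial_\alpha Z_\beta-\partial_\beta Z_\alpha)$. The terms containing $\ip Z{\partial_vP}$ cancel, and the identity in \eqref{divT} follows.

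In the coordinates $(y,z)$, the coefficient of $\partial_z^2$ in $\Box$ is $\ip{Dz}{Dz}=1$. The other terms involve $\partial_z,\partial_y,\partial_y\partial_z,\partial_y^2$ with smooth coefficients, and by \eqref{ubar} these derivatives of $\ub$ at $(y,w)$ are $O(p)$. If $|w|\le\rho$, comparing the coefficients at $(y,z)$ and at $(y,w)$ and using \eqref{P2} gives $|R|\lesssim\eps^k+|z-w|\,p$. If $|w|>\rho$, then $\Phi=z$ near $(y,w)$, and $R=b\,p=O(\eps^\infty)$.
\end{proof}

The Cartesian vector field $\partial_t-z_t\nabla z$ is future timelike and annihilates $z$. Interpolating with $\partial_t$ away from $\cN$, we get a smooth, uniformly future timelike field $X$ with $Xz=0$ in $\cN$. Fix $\eta\in C_c^\infty(\hat I)$ with $0\le\eta\le1$ and $\eta=1$ on $I$, and define the current
\[
J=\eta(z)\,(-TX+B_1X)-(1-\eta(z))\,T[u]X .
\]
By the dominant energy property of tensors of this form, $J$ is future causal, and its time component satisfies
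\[
J^0\simeq\eta\,(\eps|Z|^2+V+B_1)+(1-\eta)\,e_\eps(u).
\]

\begin{prop}\label{energy}
For every $t\in\cT$,
\begin{equation}\label{E1}
\int_M\theta(t,y')\,dy'+\int_{\cM_t}e_\eps(u)\,dx\lesssim\delta^2 .
\end{equation}
Moreover $\theta\lesssim\int_{\hat I}\eta J^0dz+\eps^{2k}$, and for every Lipschitz function $\phi$ on $\cN$,
\begin{equation}\label{E2}
\Big|\int_\cN\eta\,J^\alpha\partial_\alpha\phi\;dx\,dt\Big|\lesssim\delta^2\sup|\phi| .
\end{equation}
\end{prop}

\begin{proof}
Because $Xz=0$, \eqref{Pbounds} gives $|X^\beta\partial_vP_\beta|\lesssim\eps$. Lemma \ref{key} and \eqref{Ba} therefore imply
\[
|\dv(-TX+B_1X)|\lesssim\ee+\eps^{2k}.
\]
Also $|\dv(T[u]X)|\lesssim e_\eps(u)$. The terms of $\dv J$ containing $D\eta$ are supported in $\cM$, and they are $O(e_\eps(u))$ since $X\eta=0$. Using \eqref{cmp2}, we obtain
\begin{equation}\label{divJ}
|\dv J|\lesssim\eta\,\ee+\mathbf 1_\cM\,e_\eps(u)+\eps^{2k}\mathbf 1_\cN\lesssim J^0+(\mu+\eps^{2k})\mathbf 1_\cN .
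\end{equation}
To control $\mu$, multiply \eqref{Bz} by $\eta^3$ and integrate by parts in $z$:
\[
\int_{\hat I}\eta^3\mu\,dz\lesssim\int_{\hat I}\eta^2(B_1+\eps|Z|^2)\,dz+\eps^{2k}\lesssim\int_{\hat I}\eta J^0dz+\eps^{2k}.
\]
This gives the stated bound on $\theta$. By \eqref{cmp1}, $(1-\eta^3)\mu\lesssim J^0+\eps^{2k}$. Hence, with $E(t)=\int J^0dx$, the integral of the right side of \eqref{divJ} over a time slice is $O(E(t)+\eps^{2k})$.

Proposition \ref{conv}(ii), applied with $s^0$, gives $E(0)\lesssim\delta^2$. By Gr\"onwall's inequality $E(t)\lesssim\delta^2$ on $\cT$, and \eqref{E1} follows from the second inequality in \eqref{divJ}. Finally $\|\dv(\eta J)\|_{L^1}\lesssim\delta^2$, and an integration by parts proves \eqref{E2}.
\end{proof}

\section{Proof of Theorem \ref{main}}

In the first three steps $u$ is regular and $\Phi=\Phi_k$.

\paragraph{1. Construction of the shift.}
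Since $J$ is causal, there is a constant $\Lambda\geq1$ such that $|J^\alpha\partial_\alpha f|\le\frac\Lambda2J^0$ for every $1$-Lipschitz function $f$ of $y'\in M$. Give $Y$ the metric
\[
\dist(y,\tilde y)=\max\big(\Lambda|t-\tilde t|,\dist_M(y',\tilde y')\big).
\]
Balls of radius $r\le\operatorname{diam}Y$ have measure comparable to $r^n$. Let $f^*$ denote the centred maximal function of $f$ over such balls, and put
\[
\mathcal G=\{\theta^*\le c_1\},\qquad\mathcal B=Y\setminus\mathcal G .
\]
We use the standard inequality
\[
|\hat s(y)-\hat s(\tilde y)|\lesssim\dist(y,\tilde y)\big(|D\hat s|^*(y)+|D\hat s|^*(\tilde y)\big),
\]
valid for every function in $W^{1,1}(Y)$ and all $y,\tilde y$ outside a null set; see \cite[Section 3]{HK}. By Proposition \ref{coer}(ii), $|D\hat s|^*\lesssim\sqrt{\theta^*}+\theta^*\lesssim1$ on $\mathcal G$. Also $\theta\le c_1$, and so $|\hat s|\le\rho/8$, a.e.\ on $\mathcal G$. By Lipschitz extension and truncation there is a $C$-Lipschitz function $s:Y\to[-\rho/8,\rho/8]$ with $s=\hat s$, and hence $Ds=D\hat s$, a.e.\ on $\mathcal G$.

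\paragraph{2. The bad set is small at every time.}
We claim that the slices of $\mathcal B$ satisfy
\begin{equation}\label{bad}
|\mathcal B_{t_0}|\lesssim\delta^2\qquad\text{for every }t_0\in\cT .
\end{equation}
Let $\mathcal K\subset\mathcal B_{t_0}$ be compact. For each $y'\in\mathcal K$ there is a ball centred at $(t_0,y')$ on which the average of $\theta$ exceeds $c_1$. By Vitali's lemma we can select finitely many of these balls $\mathsf B_i$, with centres $(t_0,y_i')$ and radii $r_i$, so that the balls $B_M(y_i',2r_i)$ are disjoint and the balls $B_M(y_i',6r_i)$ cover $\mathcal K$. Then
\[
|\mathcal K|\lesssim\sum_ir_i^{n-1}\lesssim\sum_i\frac1{r_i}\int_{\mathsf B_i}\theta\,dy .
\]
The function
\[
f(y')=\max\Big(\min_ir_i,\ \max_i\min\big(r_i,\,2r_i-\dist_M(y',y_i')\big)\Big)
\]
is positive, $1$-Lipschitz, and equal to $r_i$ on $B_M(y_i',r_i)$. Let $\phi$ be $\Lambda(t-t_0)/f$, truncated to $[-1,1]$. Where $|\phi|<1$, and in particular over each $\mathsf B_i$,
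\[
J^\alpha\partial_\alpha\phi=\frac\Lambda f\Big(J^0-\frac{t-t_0}f\,J^\alpha\partial_\alpha f\Big)\ge\frac\Lambda{2f}J^0 .
\]
Elsewhere $D\phi=0$ a.e. By disjointness $\sum r_i^{n-1}\lesssim1$. Proposition \ref{energy} now gives
\[
\sum_i\frac1{r_i}\int_{\mathsf B_i}\theta\,dy\lesssim\int_\cN\eta\,J^\alpha\partial_\alpha\phi+\eps^{2k}\lesssim\delta^2,
\]
which proves \eqref{bad}.

\paragraph{3. The estimate for regular solutions.}
Consider the quantity
\[
s^2+|Ds|^2+\int_I\eps|D(u-U_k^s)|^2+\eps^{-1}\big(F(u)-F(U_k^s)\big)^2dz .
\]
Almost everywhere on $\mathcal G$ it is $O(\theta)$, by Proposition \ref{coer}, \eqref{Pbounds} and \eqref{Dg}; recall that $U_k^s-\ub^s$ and its gradient are $O(\eps^\infty)$. On $\mathcal B$ it is $O(1+\theta)$, by Proposition \ref{coer}(ii) and the Lipschitz bound on $s$. In $\cM$ we have $U_k^s=\pm1$, so the integrand of $d_\eps^2$ equals $2e_\eps(u)$. Hence \eqref{E1} and \eqref{bad} give $\cD_k[u,s](t)\lesssim\delta$ for a.e.\ $t$.

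\paragraph{4. Conclusion.}
By \eqref{P3}, $d_\eps(U_k^s,U^{s+h_\eps})(t)\lesssim\eps^2(1+\|Ds(t)\|_{L^2(M)})$. To get \eqref{est1} for the uncorrected profile, apply the result just proved with $k=2$ and initial shift $s^0-h_\eps$, add $h_\eps$ to the resulting shift, and use the triangle inequality for $d_\eps$. This is legitimate, since so far we only used $|s^0|\le\rho/4$.

A general solution is a limit of regular ones, as in Section \ref{setting}, and their values of $\delta$ converge. Their shifts are uniformly Lipschitz, so a subsequence converges uniformly. Weak lower semicontinuity and Fatou's lemma show that the integral of $\cD^2$, or of $\cD_k^2$, over any time interval is at most $C\delta^2$ times its length. This proves \eqref{est1}. Estimate \eqref{est2} follows from Proposition \ref{conv}(iii). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Only \eqref{EJsharp} remains to be proved. We use two facts from \cite[Section 4]{EJ}. On every normal segment $\|u_\eps-U_\eps\|_{L^2(I)}\lesssim\eps^{3/4}$, and for every $y_0$,
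\begin{equation}\label{EJfact}
\int_{\mathbb S^1}(\partial_{y_i}s_*)^2dy_1\lesssim\eps\int_{\mathbb S^1\times I}(\partial_{y_i}u_\eps)^2dy_1\,dz\qquad(i=0,1).
\end{equation}
As $\rho$ is small, we may enlarge $\cT$ so that $\cN$ contains all these segments. The solution $u_\eps$ is smooth, hence regular.

First take $\Phi=\Phi_2$. The function $y_0$ has timelike gradient, so $J^\alpha\partial_\alpha y_0\gtrsim J^0$. Apply \eqref{E2} to $(y_0-\tau)/r$, truncated to $[-1,1]$, and let $r\to0$. This gives $\int_{\{y_0=\tau\}}\eps|Z|^2\lesssim\eps^4$, the integral being over $|z|<\rho$. Since $\partial_{y_i}z=0$, \eqref{Pbounds} gives $|\partial_{y_i}u_\eps|\lesssim|Z|+\eps^2p$. Moreover $\eps p\lesssim F(U_\eps)+|u_\eps-U_\eps|$, so $\int_I\eps p^2dz\lesssim1$ on each segment. By \eqref{EJfact},
\begin{equation}\label{Dsstar}
\sup_{y_0}\int|Ds_*|^2dy_1\lesssim\eps^4 .
\end{equation}

Now take $\Phi=z$. Then $\ee$ does not depend on the choice of tangential coordinates, and $\int_\cN\ee\lesssim\eps^4$ by Theorem \ref{main} and Proposition \ref{conv}(ii). Define $\tilde\theta$ like $\theta$, but along normal segments. We claim that on each segment
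\begin{equation}\label{seg}
s_*^2+\eps^{-1}\|u_\eps-U_\eps\|_{L^2(I)}^2\lesssim\tilde\theta .
\end{equation}
The left side is bounded, so we may assume $\tilde\theta$ small. Proposition \ref{coer}(i) is one-dimensional and applies on the segment. By the minimality of $s_*$, both $Q_\eps(\cdot-\hat s)$ and $Q_\eps(\cdot-s_*)$ lie within $C(\eps\tilde\theta)^{1/2}$ of $u_\eps$ in $L^2(I)$. This forces $|s_*-\hat s|\lesssim\eps\tilde\theta^{1/2}$, and \eqref{seg} follows.

Integrating \eqref{seg} and using \eqref{Dsstar} gives the second estimate in \eqref{EJsharp}. Together with \eqref{Dg}, they also give the first estimate in $\{|z|<\rho\}$. Elsewhere $U_\eps=U^s$, and \eqref{est2} applies.
\end{proof}

\section{Proofs of Theorems \ref{motion} and \ref{sharp}}

In this section $\Phi=z$. A test function $f$ on $Y$ is extended to a smooth function with compact support in the interior of $\cN$, constant along normal lines for $|z|\le\lambda$, for some $\lambda>0$. Constants may depend on $f$.

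\begin{proof}[Proof of Theorem \ref{motion}]
Suppose first that $u$ is regular. By Proposition \ref{conv}(ii), $\int_\cN\ee\lesssim\delta^2$. Put $\psi(v)=\int_{-1}^vF_+$, so that
\[
Du=Z+\eps^{-1}\psi'(u)\,dz,\qquad B_0=\psi(u)-\psi(q(z/\eps)).
\]
Test $\dv T[u]=0$ with the vector field $f\nabla z$:
\[
\int\eps\ip{Du}{Df}\ip{Du}{Dz}+\eps f\,D^2z(\nabla u,\nabla u)-fb\Big(\frac\eps2\ip{Du}{Du}+\frac{W(u)}\eps\Big)=0 .
\]
For $|z|\le\lambda$ we have $\ip{Df}{Dz}=0$ and $D^2z(\nabla z,\cdot)=0$. There, up to $O(\ee)$, the three terms equal $\ip{D\psi(u)}{Df}$, $0$ and $-fb\ip{D\psi(u)}{Dz}$. For $|z|>\lambda$ all of these expressions are $O(e_\eps(u))$, and \eqref{cmp2} applies. Thus, with $\Xi=\nabla f-fb\nabla z$,
\[
\int\Xi^\alpha\partial_\alpha\psi(u)=O(\delta^2).
\]
On the other hand, in normal coordinates the volume density is $1+O(z^2)$. So \eqref{b} and $\int\zeta q'^2=0$ give
\[
\int\Xi^\alpha\partial_\alpha\psi(q(z/\eps))=-\int fb\,\eps^{-1}q'(z/\eps)^2+O(\eps^\infty)=-c_0\gamma\eps^2\int_\Gamma f\tr A^3+O(\eps^3).
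\]
Subtracting and integrating by parts,
\begin{equation}\label{weakJ}
-\int B_0\dv\Xi=c_0\gamma\eps^2\int_\Gamma f\tr A^3+O(\delta^2+\eps^3).
\end{equation}
In the coordinates $(y,z)$ we have $\dv\Xi=L_\Gamma f(y)+O(z)$, and the volume element is $(1+O(z))\,d\mathrm{vol}_\Gamma\,dz$. Moreover, up to $O(\eps^\infty)$,
\begin{equation}\label{moments}
\int_{\hat I}B_0\,dz=-c_0s+O(\eps\sqrt\ell+\ell),\qquad
\int_{\hat I}|zB_0|\,dz\lesssim s^2+\eps|s|+\eps\sqrt\ell+\ell .
\end{equation}
This follows from \eqref{B0} and Proposition \ref{conv}(i) if $\ell\le c_2$, and is trivial otherwise. Inserting \eqref{moments} into \eqref{weakJ} proves the estimate, since $\delta\ge\eps^2$.

For a general solution, the estimate passes to the limit for the shift constructed in Theorem \ref{main}. By \eqref{moments}, which does not use the equation, two shifts satisfying \eqref{est1} differ by $O(\delta^2+\eps\delta)$ in $L^1(Y)$.
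\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Choose $f$ with $\int_\Gamma f\tr A^2=1$. The functions $q',q'',\zeta q'$ are linearly independent, because $q''/q'$ is bounded and nonconstant. So there is $\omega\in C_c^\infty(\R)$ with
\[
\int q'\omega=\int q'\omega'=0,\qquad\int\zeta q'\omega=1 .
\]
With $\zeta=(z-s)/\eps$, put
\[
\mathcal I(v)=\int\eps\ip{Dv}{D(f\omega(\zeta))}+\eps^{-1}W'(v)f\omega(\zeta).
\]
Then $\mathcal I(u)=0$. Let $g=u-U^s$, and let $G^2$ be the integral of $\eps|Dg|^2+\eps^{-1}\min(g^2,1)$ over the support of $f\omega(\zeta)$. Since $|W'(u)-W'(U^s)|\lesssim\min(|g|,1)+W(u)\mathbf 1_{|u|\ge2}$ and $\|Ds\|_{L^2(Y)}\lesssim1$,
\[
|\mathcal I(U^s)|\lesssim G+\eps^{-1}\int_{\{|u|\ge2\}}W(u).
\]
On that support $U^s=q(\zeta)$, so the integrand of $\mathcal I(U^s)$ is
\[
\eps^{-1}f\,(q'\omega)'+\eps^{-1}fq'\omega'\big(\ip{Ds}{Ds}-2\ip{Dz}{Ds}\big)+q'\omega\ip{Dz-Ds}{Df}.
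\]
Write the volume element as $\mathsf j\,dy\,dz$, and integrate in $z$. After an integration by parts and a Taylor expansion at $z=s$, the first term gives $-\eps^2\partial_z^2(f\mathsf j)(y,0)+O(\eps^3+\eps^2|s|)$. The second gives $O(|Ds|^2+\eps|Ds|)$, because $\int q'\omega'=0$. The third gives $O(\eps|Ds|+\eps s^2+\eps^3)$, because $\ip{Dz}{Df}=O(z^2)$. For small $z$,
\[
\int_Yf\mathsf j\,dy=\int_\Gamma f\det(1+zA),
\]
and the second derivative of this function at $z=0$ is $-1$. Altogether,
\begin{equation}\label{lower}
\eps^2\lesssim G+\eps^{-1}\int_{\{|u|\ge2\}}W(u)+\|s\|_{H^1(Y)}^2+\eps\|s\|_{H^1(Y)}+\eps^3 .
\end{equation}
The second term on the right is at most $\int_\cT d_\eps^2\,dt$. For small $c$ we conclude that $G\gtrsim\eps^2$. Now $G\le\|g\|_{H^1_\eps}$. Also $G^2\lesssim\int_\cT d_\eps^2\,dt$, by Proposition \ref{conv}(i) on fibres with $\ell\le c_2$ and trivially on the others. This proves both lower bounds. The derivation of \eqref{lower} is equally valid in normal coordinates, so by Corollary \ref{cor} it applies to $U_\eps$ and $s_*$.

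(b) Apply Theorem \ref{motion} with $\int_\Gamma f\tr A^3=1$.

For (c) and (d), let $v$ be a solution whose data equal $(-1,0)$ outside $B(x_0,2)$, with $|x_0|$ large. By finite speed of propagation, $u=u_\eps+v+1$ is a solution for $t\in\cT$, if $u_\eps$ and $v$ are obtained along the same sequence of truncations. We have $\cD[u,0](0)^2=2\int e_\eps(v)(0)\,dx$, and $u-U^s=v+1$ on the support of $v+1$ for every shift $s$.

(c) Let $r=\delta^{2/(n-1)}\ge\eps$. Let $v_t(0)=0$, and let $v(0)$ equal $1$ on $B(x_0,r)$, equal $-1$ outside $B(x_0,r+\eps)$, and be affine in $|x-x_0|$ in between. The energy is $O(r^{n-1})=O(\delta^2)$. Since $|\partial_t\psi(v)|\le e_\eps(v)$ and $\psi(v)\lesssim(v+1)^2$,
\[
\int(v(t)+1)^2dx\gtrsim\int\psi(v(t))\,dx\ge c_0|B(0,r)|-C|t|r^{n-1}\gtrsim r^n\qquad\text{for }|t|\le cr .
\]

(d) Spheres of radius $R(t)$ sweep out a timelike minimal hypersurface when $R\ddot R=-(n-1)(1-\dot R^2)$ and $|\dot R|<1$. This equation conserves $R^{n-1}(1-\dot R^2)^{-1/2}$, so for any $K'>1$ there is such a hypersurface that expands from radius $1$ to radius $K'$. Put $r=(\eps\delta^2)^{1/n}$ and $\eps'=\eps/r$; both tend to $0$. Let $v'$ be the canonical solution for this hypersurface with parameter $\eps'$, and let $v(t,x)=v'(t/r,(x-x_0)/r)$. Then $v$ solves \eqref{nlw}, and its energy is at most $C_{K'}r^{n-1}=C_{K'}\eps'\delta^2=o(\delta^2)$. By Corollary \ref{cor},
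\[
\eps^{-1}\int(v(rt)+1)^2dx=\big(4|B(0,R(t))|+o(1)\big)\,\delta^2
\]
uniformly during the expansion. This is $O(\delta^2)$ at $t=0$. If $K'$ is large, it exceeds $K^2\delta^2$ when $R(t)$ is near $K'$.
\end{proof}

\end{document}
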